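\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{VOLUME INCOMPLETENESS AND FINITE LIFETIME\\ UNDER THE STRONG ENERGY CONDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that, in a globally hyperbolic spacetime satisfying the strong energy condition, some point has a future of finite volume if and only if the timelike curves issuing from some point have bounded lengths. Thus, in such spacetimes, volume incompleteness in the sense of Garc\'\i a-Heveling implies timelike geodesic incompleteness, and a single timelike curve of infinite length forces the volume to be infinite. The latter conclusion is a Lorentzian counterpart of a theorem of Calabi and Yau. Neither compactness of a Cauchy hypersurface nor any bound on its mean curvature is assumed. The proof rests on two universal inequalities between volumes and Lorentzian distances, one with an optimal constant, the other with an optimal exponent. Finally, geodesic incompleteness is shown not to follow if the energy condition is weakened to the null one, or global hyperbolicity to chronology.
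\end{abstract}

\section{Introduction}

By the {\it future volume\/} and the {\it lifetime\/} of a point $x$ in a spacetime $(M,g)$ we mean
\begin{equation}\label{def}
V(x)=\vol I^+(x),\qquad \ell(x)=\sup\{\tau(x,y):y\in M\},
\end{equation}
where $I^+(x)$ is the chronological future of $x$ and $\tau$ the Lorentzian distance. Both may be infinite. Following Garc\'\i a-Heveling \cite{gh}, one calls $(M,g)$ {\it future volume incomplete\/} if $\inf V=0$. The {\it strong energy condition\/} is the requirement that $\Ric(u,u)\ge0$ for all timelike vectors $u$.

Volume incompleteness was proposed in \cite{gh} as a notion of singularity complementary to geodesic incompleteness, and shown there to follow from the hypotheses of Hawking's theorem. In general, neither kind of incompleteness implies the other. We address the question of how they are related when an energy condition holds.

For globally hyperbolic spacetimes of dimension $n\ge3$ satisfying the strong energy condition, the answer is given by Theorem~\ref{main}: volume incompleteness is equivalent to the existence of a point with finite lifetime. In particular, it implies timelike geodesic incompleteness. More precisely, whenever $p\ll q\ll r$,
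\begin{equation}\label{two}
\frac{\tau(q,r)+\ell(r)}{n\,\tau(q,r)}\,\vol\bigl[I^+(q)\cap I^-(r)\bigr]\ \le\ V(q)\ \le\ C_n\,\frac{\ell(p)^{2n-2}}{\tau(p,q)^{n-2}},
\end{equation}
with an explicit constant $C_n$ depending only on $n$. The two inequalities come from Theorems~\ref{lower} and~\ref{upper}, and Section~\ref{opt} shows in what sense they are optimal.

There are two further reasons to seek estimates such as (\ref{two}). First, Calabi \cite{calabi} and Yau \cite{yau} proved that a complete noncompact Riemannian manifold with $\Ric\ge0$ has at least linear volume growth. The first inequality is a Lorentzian version of their result, with no completeness assumption. Secondly, the time-reversed $\ell$ is the cosmological time of Andersson, Galloway and Howard \cite{agh}. By (\ref{two}), it is finite everywhere precisely when all points have pasts of finite volume.

The closest earlier results known to me are the following. Lorentzian volume comparison goes back to Ehrlich and S\'anchez \cite{es}, for prescribed sets of initial directions at a point, and to Treude and Grant \cite{tg}, for hypersurfaces. Cavalletti and Mondino \cite{cm} derive timelike incompleteness from a condition on asymptotic volume growth. Minguzzi \cite{minguzzi} proves a volume monotonicity theorem for cosmological spacetimes which are future timelike complete. The sets occurring in (\ref{two}), on the other hand, are reached by geodesics with a noncompact set of initial directions, and $(M,g)$ is allowed to be incomplete and spatially noncompact.

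The proof of Theorem~\ref{lower} adapts the Riemannian argument of Cheeger, Gromov and Taylor \cite{cgt}, in which a fixed ball is enclosed in a thin annulus centered at a distant point. A single annulus does not suffice here, as the Lorentzian distance from a distant point has no uniformly bounded oscillation on a fixed set. We use instead a separate interval on each radial geodesic. For Theorem~\ref{upper}, the center of polar coordinates is moved along a timelike segment. Monotonicity of $\tau$ then shows that every point in question is seen, from at least half of the segment, in a controlled range of directions.

Both hypotheses of Theorem~\ref{main} are needed, according to Section~\ref{weak}. The example given there for the causality hypothesis is chronological, but contains closed null geodesics. I do not know whether volume incompleteness and the strong energy condition imply timelike geodesic incompleteness in all strongly causal spacetimes.

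\section{Preliminaries}\label{prel}

A {\it spacetime\/} is a connected, time-oriented $C^\infty$ Lorentzian manifold $(M,g)$ of signature $(-+\dots+)$ and dimension $n\ge3$. We write $x\ll y$ for $y\in I^+(x)$, and set
\[
I(x,y)=I^+(x)\cap I^-(y),\qquad |v|=[-g(v,v)]^{1/2}\ \text{ for timelike vectors }v.
\]
A causal curve from $x$ to $y$ is {\it maximizing\/} if its length is $\tau(x,y)$. The reverse triangle inequality reads
\begin{equation}\label{rti}
\tau(x,z)\ge\tau(x,y)+\tau(y,z)\qquad\text{whenever }x\ll y\ll z.
\end{equation}

Let $(M,g)$ be globally hyperbolic. We will use the following standard facts; see \cite[Chapters 10 and 14]{oneill} or \cite{bee}.
\begin{enumerate}
\item[(i)] The function $\tau$ is finite and continuous, and the sets $J^+(x)\cap J^-(y)$ are compact. No future-inextendible timelike curve stays in a compact set.
\item[(ii)] Any two points $x\ll y$ are joined by a maximizing timelike geodesic. Subsegments of such a geodesic are maximizing as well.
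\item[(iii)] A timelike geodesic from $x$ is not maximizing beyond a point conjugate to $x$ along it. Nor is it maximizing beyond a point joined to $x$ by two different maximizing geodesics.
\end{enumerate}

Denote by $D\subset TM$ the set of future-pointing timelike vectors $v\in T_xM$, for $x\in M$, which lie in the domain of $\exp$ and satisfy $\tau(x,\exp_xv)=|v|$. Put $D_x=D\cap T_xM$. By (i), $D$ is a relatively closed subset of an open set in $TM$, and hence a countable union of compact sets. By (ii),
\begin{equation}\label{onto}
\exp_xD_x=I^+(x).
\end{equation}

Each tangent space $T_xM$ carries the Lebesgue measure $dv$ determined by $g_x$. On the future cone we have $dv=s^{n-1}ds\,du$. Here $v=su$ with $s>0$, and $u$ ranges over the hyperboloid $H_x$ of future-pointing unit vectors, endowed with its hyperbolic volume element $du$. For $u\in H_x$ we set
\[
c(u)=\sup\{s>0:su\in D_x\}\in(0,\infty],
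\]
and let $j(v)$ be the absolute value of the Jacobian of $\exp_x$ at $v$.

\section{Polar coordinates}

The next lemma is the usual comparison statement, cf.\ \cite{es,tg}. We recall its proof, since the form given here will be used for arbitrary Borel sets.

\begin{lemma}\label{polar}
Let $x$ be a point of a globally hyperbolic spacetime.
\begin{enumerate}
\item[\rm(a)] For every Borel set $E\subset I^+(x)$,
\[
\vol E=\int_{H_x}\int_0^{c(u)}\mathbf 1_E(\exp_xsu)\,j(su)\,s^{n-1}\,ds\,du.
\]
\item[\rm(b)] Under the strong energy condition, $s\mapsto j(su)$ is nonincreasing on $(0,c(u))$, and at most $1$, for each $u\in H_x$.
\item[\rm(c)] Under the strong energy condition, $\vol\exp_x(D_x\cap F)\le\int_Fdv$ for every Borel subset $F$ of the future cone in $T_xM$.
\end{enumerate}
The same holds with the time orientation reversed.
\end{lemma}

\begin{proof}
The set $U=\{su:u\in H_x,\ 0<s<c(u)\}$ is Borel, being the union of $b^{-1}D_x$ over rational $b>1$. In view of (iii) in Section~\ref{prel}, $\exp_x$ is injective on $U$ and $j>0$ there. The Borel set $D_x\smallsetminus U$ meets each ray from $0$ at most once, so that both it and its $\exp_x$-image have measure zero. Now (a) follows from (\ref{onto}) and the change-of-variables formula.

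The function $s^{n-1}j(su)$ is the determinant of the normal Jacobi tensor along $\gamma(s)=\exp_xsu$ which vanishes at $s=0$ and has the identity as its initial derivative. By the Raychaudhuri equation, its $(n-1)$st root $\varphi$ satisfies on $(0,c(u))$ the inequality
\begin{equation}\label{ray}
(n-1)\varphi''\le-\Ric(\dot\gamma,\dot\gamma)\,\varphi,
\end{equation}
while $\varphi(0)=0$ and $\varphi'(0)=1$. Under the strong energy condition $\varphi$ is therefore concave, and so $\varphi(s)/s$ is nonincreasing and at most $1$. This proves (b). Assertion (c) is a consequence of (b), the change-of-variables formula on $U\cap F$, and the fact that $\exp_x(D_x\smallsetminus U)$ has measure zero.
\end{proof}

\begin{remark}\label{ratio}
Suppose that $j\ge0$ is nonincreasing on $(0,s_2)$ and $0<s_1<s_2$. The average of $j$ over $(0,s)$ with respect to the measure $t^{n-1}dt$ is then a nonincreasing function of $s$. Comparing $s=s_1$ with $s=s_2$, we get
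\[
\int_{s_1}^{s_2}j(t)\,t^{n-1}dt\ \le\ \bigl[1-(s_1/s_2)^n\bigr]\int_0^{s_2}j(t)\,t^{n-1}dt.
\]
\end{remark}

\section{A lower bound on volumes}

\begin{theorem}\label{lower}
Let $x\ll y\ll z$ in a globally hyperbolic spacetime satisfying the strong energy condition. For $d=\tau(x,y)$ and $T=\tau(y,z)$, we have
\begin{equation}\label{low}
\vol I(x,y)\ \le\ \Bigl[1-\Bigl(\frac T{T+d}\Bigr)^{\!n}\Bigr]\vol I(x,z).
\end{equation}
Consequently,
\begin{equation}\label{lin}
\frac{\vol I(x,z)}{\tau(x,y)+\tau(y,z)}\ \ge\ \frac1n\cdot\frac{\vol I(x,y)}{\tau(x,y)}.
\end{equation}
\end{theorem}

\begin{proof}
We use Lemma~\ref{polar} at $z$, with the reversed time orientation. Fix a past-pointing unit vector $u\in T_zM$, and set
\[
\gamma(s)=\exp_zsu,\qquad E_u=\{s\in(0,c(u)):\gamma(s)\in I(x,y)\}.
\]
Assume that $E_u$ is nonempty. It is open. It is also an interval, since a timelike curve with both endpoints in $I(x,y)$ is contained in $I(x,y)$. Write $E_u=(s_1,s_2)$. We claim that
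\begin{equation}\label{three}
\text{a) }\ s_1\ge T,\qquad\text{b) }\ s_2-s_1\le d,\qquad\text{c) }\ \gamma(s)\in I(x,z)\ \text{ if }\ 0<s<s_2.
\end{equation}
In fact, for $s\in E_u$ we have $\gamma(s)\ll y\ll z$, and $\gamma$ is maximizing on $[0,s]$. Thus $s=\tau(\gamma(s),z)\ge T$ by (\ref{rti}), which is (\ref{three}.a). If $s<s'$ both lie in $E_u$, then $x\ll\gamma(s')\ll\gamma(s)\ll y$, so that $s'-s\le d$ by (\ref{rti}), and (\ref{three}.b) follows. Finally, given $s\in(0,s_2)$, we may choose $s'\in E_u$ with $s'>s$. Then $x\ll\gamma(s')\ll\gamma(s)\ll z$, as required in (\ref{three}.c).

By (\ref{three}.a,b), $s_1/s_2\ge s_1/(s_1+d)\ge T/(T+d)$. Lemma~\ref{polar}(b), Remark~\ref{ratio} and (\ref{three}.c) now give
\[
\int_{E_u}j(su)\,s^{n-1}ds\ \le\ \Bigl[1-\Bigl(\frac T{T+d}\Bigr)^{\!n}\Bigr]\int_0^{c(u)}\mathbf 1_{I(x,z)}(\gamma(s))\,j(su)\,s^{n-1}ds.
\]
This is trivially true also when $E_u$ is empty. Integrating over $u$ and applying Lemma~\ref{polar}(a) to both sides, we obtain (\ref{low}). As $1-(1-\delta)^n\le n\delta$ for $\delta=d/(T+d)$, relation (\ref{lin}) follows.
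\end{proof}

\section{An upper bound on volumes}

Let $\omega$ be the volume of the unit ball in $\R^{n-1}$, and let $C_n=(n-1)\,\omega/(n-2)$.

\begin{lemma}\label{mink}
Given $L,h>0$, the set of future-pointing timelike vectors $v=(v^0,\mathbf v)$ in Minkowski $n$-space such that $|v|\le L$ and $v^0\le h$ has volume at most $C_nL^2h^{n-2}/2$.
\end{lemma}

\begin{proof}
Put $k=(n-1)/2\ge1$. The section of our set at the level $v^0=t$ has the volume $\omega\,[\,t^{2k}-\max(t^2-L^2,0)^k\,]$. By the mean value theorem, this does not exceed $k\omega L^2t^{n-3}$. It remains to integrate over $t\in(0,h)$.
\end{proof}

\begin{theorem}\label{upper}
Let $p\ll q$ in a globally hyperbolic spacetime satisfying the strong energy condition, and let $0<L<\infty$. Then the set $Y=\{y\in I^+(q):\tau(p,y)\le L\}$ satisfies
\begin{equation}\label{upp}
\vol Y\ \le\ C_n\,\frac{L^{2n-2}}{\tau(p,q)^{n-2}}.
\end{equation}
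\end{theorem}

\begin{proof}
Set $a=\tau(p,q)$ and $h=L^2/a$, and choose a unit-speed maximizing geodesic $\sigma:[0,a]\to M$ from $p$ to $q$. Define $Z\subset[0,a]\times M$ to be the set of all pairs $(t,\exp_{\sigma(t)}v)$ such that
\begin{equation}\label{zet}
v\in D_{\sigma(t)},\qquad |v|\le L,\qquad -g(v,\dot\sigma(t))\le h.
\end{equation}
Since $D$ is a countable union of compact sets, so is $Z$. In particular, $Z$ is measurable. We will estimate its measure in two ways.

First, fix $t$. In an orthonormal basis of $T_{\sigma(t)}M$ beginning with $\dot\sigma(t)$, the last inequality in (\ref{zet}) reads $v^0\le h$. Thus, by Lemmas~\ref{polar}(c) and~\ref{mink},
\begin{equation}\label{one}
\vol\{y:(t,y)\in Z\}\ \le\ C_nL^2h^{n-2}/2.
\end{equation}

Next, fix $y\in Y$, and consider the function $f(t)=\tau(\sigma(t),y)^2$ on $[0,a]$. In view of (\ref{rti}), $f$ is nonincreasing, with $0<f\le L^2$. It is therefore differentiable almost everywhere, and $\int_0^a(-f')\,dt\le L^2$. Hence the set on which $-f'>2h$ has measure at most $L^2/(2h)=a/2$.

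Let $t\in(0,a)$ be any point at which $f$ is differentiable and $-f'(t)\le2h$. By (\ref{onto}), $y=\exp_{\sigma(t)}v$ for some $v\in D_{\sigma(t)}$, and $|v|^2=f(t)\le L^2$. Embed the corresponding geodesic in a smooth family of timelike curves joining $\sigma(t+\varepsilon)$ to $y$, for $\varepsilon$ near $0$, and denote their lengths by $\lambda(\varepsilon)$. The first variation formula gives
\[
\lambda(0)=|v|,\qquad\lambda'(0)=g(v,\dot\sigma(t))/|v|.
\]
As $f(t+\varepsilon)\ge\lambda(\varepsilon)^2$, with equality at $\varepsilon=0$, it follows that $f'(t)=2g(v,\dot\sigma(t))$. Consequently, $v$ satisfies (\ref{zet}), and $(t,y)\in Z$. We have thus shown that
\begin{equation}\label{half}
\text{for every }y\in Y,\text{ the set }\{t:(t,y)\in Z\}\text{ has measure at least }a/2.
\end{equation}

Fubini's theorem, combined with (\ref{one}) and (\ref{half}), yields $(a/2)\vol Y\le aC_nL^2h^{n-2}/2$, which is (\ref{upp}).
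\end{proof}

\begin{remark}\label{cosm}
Suppose that, instead of the strong energy condition, one only has $\Ric(u,u)\ge-(n-1)\kappa^2$ for all unit timelike $u$, with a constant $\kappa>0$. Then (\ref{ray}) gives $\varphi(s)\le\kappa^{-1}\sinh\kappa s$. The proof above thus establishes (\ref{upp}) with the additional factor $[(\kappa L)^{-1}\sinh\kappa L]^{n-1}$ on the right-hand side. This applies, for instance, to vacuum spacetimes with any positive cosmological constant.
\end{remark}

\section{Volume incompleteness and lifetime}

The functions $V$ and $\ell$ are those defined in (\ref{def}).

\begin{theorem}\label{main}
Let $(M,g)$ be a globally hyperbolic spacetime satisfying the strong energy condition. Then {\rm(\ref{two})} holds whenever $p\ll q\ll r$, and, for any points $p\ll q$,
\begin{enumerate}
\item[\rm(a)] $V(p)<\infty$ implies $\ell(q)<\infty$,
\item[\rm(b)] $\ell(p)<\infty$ implies $V(q)<\infty$.
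\end{enumerate}
Furthermore, the following three conditions are equivalent{\rm:}
\begin{enumerate}
\item[\rm(i)] $(M,g)$ is future volume incomplete,
\item[\rm(ii)] $V(p)<\infty$ for some $p\in M$,
\item[\rm(iii)] $\ell(p)<\infty$ for some $p\in M$.
\end{enumerate}
If $V(p)<\infty$, every future-directed timelike curve issuing from $p$ has finite length. In particular, {\rm(i)} implies that $(M,g)$ is future timelike geodesically incomplete.
\end{theorem}

\begin{proof}
We apply (\ref{lin}) to $x=q$, $y=r$ and any $z\gg r$. Since $I(q,z)\subset I^+(q)$, taking the supremum over $z$ gives the first inequality in (\ref{two}). The second one is trivial if $\ell(p)=\infty$. Otherwise it is (\ref{upp}) for $L=\ell(p)$, in which case $Y=I^+(q)$.

The set $I(q,r)$ is open and nonempty, and so it has positive volume. Thus, (\ref{two}) yields (a) and (b), and hence the equivalence of (ii) and (iii).

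Obviously, (i) implies (ii). Assuming (ii), choose a future-inextendible timelike curve $\gamma:[0,\infty)\to M$ with $\gamma(0)=p$. The sets $I^+(\gamma(k))$, for $k=1,2,\dots$, decrease and have finite volumes. Their intersection is empty: if it contained a point $z$, the curve $\gamma$ would stay in $J^+(p)\cap J^-(z)$, contrary to (i) in Section~\ref{prel}. Therefore $V(\gamma(k))\to0$, which proves (i).

Finally, let $V(p)<\infty$, and let $q$ be any point, other than the initial one, of a future-directed timelike curve issuing from $p$. The length of that curve is at most $\tau(p,q)+\ell(q)$, which is finite by (a).
\end{proof}

\begin{corollary}\label{every}
Under the hypotheses of Theorem~{\rm\ref{main}}, $V$ is finite everywhere if and only if $\ell$ is finite everywhere.
\end{corollary}

In fact, every point $q$ has some point $p$ in its chronological past, and so (a) and (b) apply.

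\begin{corollary}
Under the hypotheses of Theorem~{\rm\ref{main}}, let $S$ be a compact spacelike Cauchy hypersurface. Then $J^+(S)$ has finite volume if and only if the lengths of the timelike curves contained in $J^+(S)$ are bounded.
\end{corollary}

\begin{proof}
For each $p\in M$ the set $J^+(p)\cap J^-(S)$ is compact, cf.\ \cite[Chapter 14]{oneill}. It therefore has finite volume, and the timelike curves contained in it have bounded lengths. Thus, the first condition makes $V$ finite everywhere, and the second one makes $\ell$ finite everywhere. Conversely, $S$, and hence $J^+(S)$, is covered by finitely many sets $I^+(p_i)$. Consequently, finiteness of $V$ implies the first condition, and finiteness of $\ell$ the second. Our claim now follows from Corollary~\ref{every}.
\end{proof}

\section{Optimality of the estimates}\label{opt}

\begin{example}
The constant in (\ref{low}) cannot be improved, for any $d,T>0$. Namely, fix a flat metric $g_0$ on the torus $\mathbb T^{n-1}$, and consider on $(-\infty,0)\times\mathbb T^{n-1}$ the globally hyperbolic metric
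\[
g=-dt^2+\varepsilon^2t^2g_0,\qquad\varepsilon>0.
\]
Its Ricci tensor is $(n-2)\varepsilon^2g_0$, so that the strong energy condition holds. Given $\delta>0$, let $x,y,z$ be the points of one $t$-line at which $-t$ equals $d+T+\delta$, $T+\delta$ and $\delta$, respectively. Then $\tau(x,y)=d$ and $\tau(y,z)=T$.

The set $I(x,y)$ lies in the slab between the $t$-levels of $x$ and $y$. It contains all points of that slab at which $\log|t|$ differs from both of its extreme values by more than $\varepsilon\operatorname{diam}g_0$. The same applies to $I(x,z)$. Hence, as $\varepsilon\to0$,
\[
\frac{\vol I(x,y)}{\vol I(x,z)}\ \to\ \frac{(d+T+\delta)^n-(T+\delta)^n}{(d+T+\delta)^n-\delta^n}.
\]
For $\delta\to0$ this tends to the constant in (\ref{low}). Letting $d/T\to0$, we see that the factor $1/n$ in (\ref{lin}) is optimal as well.

The linear order of growth in (\ref{lin}) is attained by the product metric $-dt^2+g_0$ on $\R\times\mathbb T^{n-1}$.
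\end{example}

\begin{example}
The exponent $2n-2$ in (\ref{upp}) and (\ref{two}) is optimal. For $L\ge4$, let $M_L$ be the open subset of Minkowski space given by $t<(L^2+|\mathbf x|^2)^{1/2}$, where $|\mathbf x|$ is the Euclidean norm. As $M_L$ contains the causal past of each of its points, it is globally hyperbolic. For $p=(0,\mathbf 0)$ and $q=(1,\mathbf 0)$ we have $\tau(p,q)=1$ and $\ell(p)=L$. The region
\[
L^2/8<t<L^2/4,\qquad t-2<|\mathbf x|<t-1
\]
lies in $M_L\cap I^+(q)$, since $t^2-|\mathbf x|^2<4t<L^2$ on it. For large $L$, its volume is at least a positive constant times $L^{2n-2}$.

Note that $V(p)=\infty$ in $M_L$. Thus, one cannot take $q=p$ in Theorem~\ref{main}(b).
\end{example}

\begin{example}
Condition (iii) in Theorem~\ref{main} cannot be replaced by incompleteness of all timelike geodesics. In the globally hyperbolic half-space $t<x^1$ of Minkowski space, every timelike geodesic is future incomplete. However, $\ell=\infty$ at each point: along a suitable null line parallel to the boundary, the distance from a given point increases without bound. By Theorem~\ref{main}, $V=\infty$ everywhere.
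\end{example}

\section{Weaker hypotheses}\label{weak}

Each of the two examples below has finite total volume, is future volume incomplete, and is timelike and null geodesically complete. They belong to familiar families, namely Robertson--Walker metrics and quotients of plane waves.

\begin{example}
Given $\kappa\in(0,1]$, let $g=-dt^2+a(t)^2g_1$ on $\R\times S^{n-1}$, where $g_1$ is the unit round metric and $a(t)=(1+\kappa^2t^2)^{-1/2}$. This spacetime is globally hyperbolic. Since $n\ge3$, the function $a^{n-1}$ is integrable, so that the total volume is finite, and $V\to0$ as $t\to\infty$.

Along a causal geodesic, $\dot t^{\,2}=m+k^2/a^2$ for some constants $m\ge0$ and $k$. As $1/a$ grows only linearly, the geodesic is complete.

For any $g$-unit vector $e$ tangent to the sphere,
\[
\Ric(\partial_t,\partial_t)=-(n-1)\,a''/a,\qquad
\Ric(\partial_t,\partial_t)+\Ric(e,e)=(n-2)\,[\,a^{-2}-(\log a)''\,],
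\]
and $\Ric(\partial_t,e)=0$. Here $a''/a\le\kappa^2$ and $(\log a)''\le\kappa^2\le a^{-2}$. Hence $\Ric(v,v)\ge0$ for all null $v$, and $\Ric(u,u)\ge-(n-1)\kappa^2$ for all unit timelike $u$.

Thus, in contrast with Remark~\ref{cosm}, Theorem~\ref{main}(a) fails under any negative lower bound on the timelike Ricci curvature, even when the null energy condition is satisfied as well.
\end{example}

\begin{example}
Let $N$ be the compact quotient of the Heisenberg group $\R\times\mathbb C$, with the multiplication
\[
(v,z)(v',z')=(v+v'-\tfrac12\operatorname{Im}\bar zz',\ z+z'),
\]
by the lattice $\frac12\mathbb Z\times(\mathbb Z+i\mathbb Z)$ acting on the left. The form $\theta=dv+\frac12\operatorname{Im}\bar z\,dz$ is left-invariant. On $M=\R\times N$, with the coordinate $u$ in the first factor, we set
\[
g=-2\,du\,\theta+a(u)^2|dz|^2,\qquad a(u)=\frac1{2\cosh u}.
\]
The vector field $\partial_v$ is null, and we use it to define the time orientation. Since $du=-g(\partial_v,\cdot\,)$, the function $u$ increases strictly along future-directed timelike curves. Therefore $(M,g)$ is chronological. Its total volume is a constant times $\int a^2du<\infty$, and $V\to0$ as $u\to\infty$.

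On the universal covering space, introduce new coordinates $u,w,\zeta$ by
\[
z=a^{-1}e^{i\psi}\zeta,\qquad w=v+\frac{a'}{2a}\,|\zeta|^2,
\]
where $\psi$ is a function of $u$ with $\psi'=1/(2a^2)$. Direct substitution gives
\[
g=-2\,du\,dw+|d\zeta|^2-k(u)\,|\zeta|^2du^2,\qquad k=\frac1{4a^4}-\frac{a''}a.
\]
This is a plane wave, with $\Ric=2k\,du^2$. As $a\le1/2$ and $a''/a\le1$, we have $k\ge3$, and so the strong energy condition holds. Along any geodesic $\dot u$ is constant, $\zeta$ solves the linear equation $\ddot\zeta=-\dot u^2k(u)\zeta$, and $w$ is obtained by quadratures. Consequently, $(M,g)$ is geodesically complete.

Products with flat tori provide examples with the same properties in all dimensions $n\ge4$. Global hyperbolicity in Theorem~\ref{main} thus cannot be weakened to chronology.
\end{example}

\end{document}
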